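\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\stars}{\medskip\centerline{*~~~~~~~*~~~~~~~*}\medskip}
\title{Maximal Neutrino Mixing to All Orders\\
from Discrete Symmetry on a Star-Shaped Extra Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
I construct a model of lepton masses, based on $A_4\times{\rm U}(1)\times Z_4$
and CP, in which $\theta_{23}=\pi/4$, $\delta=\pm\pi/2$ and a relation among
neutrino masses hold at tree level for the most general local action. They
receive no correction at any order in VEV$/\Lambda$, not even from kinetic
terms. The vacuum alignment and the charged lepton hierarchy are natural, and
$\theta_{12}$ and $\theta_{13}$ can take their measured values. No symmetry
can give this protection when the lepton doublets interact locally with the
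fields that generate neutrino masses. It follows instead from locality in an
extra dimension shaped as a star. The same construction makes exact any mixing
pattern defined by the residual symmetries of a finite group acting
irreducibly on the doublets. The radiative shift of $\theta_{23}$ is finite and
is estimated to be of order $10^{-5}$. The spectrum is normal, with a lightest
mass of 13 or 23 meV; a see-saw variant has normal solutions at 5 and 7 meV.
\end{abstract}

\stars

After the second data release of JUNO \cite{juno}, a global fit with normal
ordering gives, with $1\sigma$ errors \cite{nufit},
\be
\sin^2\theta_{23}=0.480^{+0.076}_{-0.015}\,,\qquad
\sin^2\theta_{13}=0.0224^{+0.0005}_{-0.0006}\,,\qquad
\sin^2\theta_{12}=0.3039^{+0.0054}_{-0.0055}\,,
\label{data}
\ee
with $\Delta m^2_{21}=7.451\times10^{-5}$ eV$^2$ and
$\Delta m^2_{31}=2.514\times10^{-3}$ eV$^2$. Tri-bimaximal mixing is excluded,
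but a maximal $\theta_{23}$ is not. The phase is poorly known,
$\delta=(207^{+24}_{-38})^\circ$, and $\delta=270^\circ$ lies outside the
$1\sigma$ interval but inside the $3\sigma$ one. If $\theta_{23}$ stays at
$\pi/4$ as the errors shrink, we will need to know how accurately a theory can
predict this value.

Altarelli and Feruglio \cite{fer,af} showed that, with realistic charged lepton
masses, a maximal $\theta_{23}$ cannot come from an unbroken symmetry. They
required of a spontaneously broken one that it have separate breaking sectors,
a natural vacuum alignment, controlled sub-leading terms, and room for the mass
hierarchies. Their five-dimensional model, based on $A_4$ \cite{mr}, meets
these requirements. It gives tri-bimaximal mixing up to corrections of order
$\lambda^2$, where $\lambda={\rm VEV}/\Lambda\approx0.22$ and $\Lambda$ is the
cutoff. Later models use CP to obtain $\theta_{23}=\pi/4$ and
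$\delta=\pm\pi/2$ with $\theta_{13}\neq0$ \cite{hs,gl,cp}. Their predictions
hold at low order in VEV$/\Lambda$, or for a renormalizable Lagrangian; see
\cite{review} for a review. The most persistent corrections come from kinetic
terms, which conventional symmetries do not forbid \cite{kahler}. They also
affect warped models with symmetry breaking on the boundaries \cite{hagser},
and modular and eclectic models \cite{modular}. Here we remove the tree-level
corrections altogether.

We first show, by a variant of the argument of \cite{kahler}, that a larger
symmetry would not help. Suppose that neutrino masses come from a local
operator $(hl)^T\mu(\varphi)(hl)/\Lambda$, where $h$ is the Higgs doublet and
$\mu$ is a matrix polynomial in the flavons $\varphi$. This is the case in
\cite{fer,af}. Any unitary or antiunitary symmetry that allows this operator
also allows
\be
c\;\bar l\,\mu^\dagger\mu\; i\bar\sigma^\rho D_\rho\, l
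\label{kin}
\ee
with real $c$. (In a four-dimensional see-saw, use the polynomial
$m_D^T\,{\rm adj}(M)\,m_D$ in place of $\mu$.) In the neutrino mass basis the
kinetic matrix becomes ${\rm diag}(1+\zeta_i)$, with $\zeta_i=c|\mu_i|^2$.
Normalizing $l$ leaves this basis unchanged, and multiplies column $i$ of the
charged lepton mass matrix by $(1+\zeta_i)^{-1/2}$. Neglect $m_\mu^2/m_\tau^2$
and $m_e^2/m_\mu^2$. The $\tau$ row of the mixing matrix $U$ is then along the
largest row of that mass matrix, and the $e$ row is orthogonal to the two
largest rows. Up to normalization we therefore have
$U_{\tau i}\to U_{\tau i}(1-\zeta_i/2)$ and $U_{ei}\to U_{ei}(1+\zeta_i/2)$.
From $\cos^2\theta_{23}=|U_{\tau3}|^2/(1-|U_{e3}|^2)$ we obtain, at first
order,
\be
\Delta\sin^2\theta_{23}=\cos^2\theta_{23}\sum_{i=1,2}(\zeta_3-\zeta_i)
\left(|U_{\tau i}|^2-\tan^2\theta_{13}\,|U_{ei}|^2\right).
\label{shift}
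\ee
The two differences $\zeta_3-\zeta_i$ have the same sign for either mass
ordering. The last factor is positive, since $|U_{\tau i}|^2>0.07$ and
$\tan^2\theta_{13}<0.03$ \cite{nufit}. So the shift does not vanish, and for
$\mu\sim\lambda$ it is of order $\lambda^2$. To eliminate it we must separate
the flavons from the doublets, and not only from each other.

\stars

We take the fifth dimension to be a star, made of $n+1$ segments
$0\le y\le L_a$ $(a=0,\dots,n)$ joined at $y=0$. We call the segments legs,
their common point the junction, and their free ends the tips. For $n=1$ this
is an interval with a brane in the middle. Such spaces were studied in
\cite{throats} and applied to flavour in \cite{abel}. The action is local and
invariant under a flavour group $G$. This group may include CP-like
transformations, and it contains a $Z_4$ subgroup of lepton number, $l\to il$.
The fields are placed as follows.
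1) The doublets $l$, an irreducible triplet of the unitary part of $G$, and the
flavour singlet $h$ live at the junction.
2) Leg $a$ carries one five-dimensional SU(2)-singlet fermion, with Weyl
components $(F_a,F_a^c)$, where $F_a$ transforms under $G$ like $l$. It has
hypercharge $-1$ for $a=0$ and is neutral otherwise.
3) The right-handed leptons $f^c=(e^c,\mu^c,\tau^c)$ live at tip 0.
4) Flavons live only at the tips, and those of tip $a$ leave a subgroup $H_a$
of $G$ unbroken.

The exchange of a bulk fermion is borrowed from \cite{af}, where it serves the
charged leptons only. Confining flavour breaking to SU(2) singlets is familiar
from renormalizable models with soft breaking \cite{gl}. Different residual
symmetries for different contributions to $m_\nu$ were used in \cite{tridirect}.

\begin{figure}[h!]
\begin{center}
\begin{picture}(300,100)
\put(150,50){\circle*{6}}
\put(150,50){\line(2,1){80}}\put(150,50){\line(2,-1){80}}
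\put(150,50){\line(-2,1){80}}\put(150,50){\line(-2,-1){80}}
\put(230,90){\circle*{4}}\put(230,10){\circle*{4}}
\put(70,90){\circle*{4}}\put(70,10){\circle*{4}}
\put(141,62){$l,\,h$}
\put(30,87){$\varphi_0,\,f^c$}\put(237,87){$\varphi_1,\,\xi_1$}
\put(237,7){$\varphi_2,\,\xi_2$}\put(32,7){$\varphi_3,\,\xi_3$}
\put(106,77){$F_0$}\put(182,77){$F_1$}
\put(182,17){$F_2$}\put(106,17){$F_3$}
\end{picture}
\caption{The star with $n=3$, and the fields of the $A_4$ model.}
\end{center}
\end{figure}

At lowest order, besides the four-dimensional kinetic terms, the Lagrangian
contains $-(W+{\rm h.c.})$ with
\be
\begin{split}
W=\sum_{a=0}^n\Big\{&\int_0^{L_a}\!dy\;F_a^c(\partial_y+M_a)F_a
+F_a^c(0)\big[F_a(0)-g_aS_a\big]\Big\}\\
&+f^c\,C\,F_0(L_0)+\frac12\sum_{a=1}^nF_a^T(L_a)\,\mu_a\,F_a(L_a)\,.
\end{split}
\label{W}
\ee
Here $S_0=h^\dagger l$ and $S_a=S=hl$ for $a\ge1$. The matrices $C$ and $\mu_a$
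depend on the flavons of their own tip. The boundary conditions follow by
varying the action. At zero four-momentum, varying $F_a^c$ gives
$F_a(y)=g_ae^{-M_ay}S_a$. With $\langle h\rangle=v_h=174$ GeV, and before $f^c$
is normalized, the mass matrices are
\be
m_e=v_h\,g_0\,e^{-M_0L_0}\,C\,,\qquad
m_\nu=v_h^2\sum_{a=1}^ng_a^2\,e^{-2M_aL_a}\,\mu_a\,.
\label{LO}
\ee
Our main result is that the symmetry properties of these matrices survive in
the complete effective theory.

\medskip
{\em Add to the action all local operators allowed by the gauge symmetry and by
$G$, in the legs, at the junction and at the tips, with any number of flavons
and derivatives. At tree level the canonically normalized mass matrices satisfy}
\be
m_e^\dagger m_e\ \ \mbox{\em is invariant under }H_0\,,\qquad
m_\nu=\sum_{a=1}^nm^{(a)}\ \ \mbox{\em with }m^{(a)}
\mbox{\em\ invariant under }H_a\,,
\label{main}
\ee
{\em up to terms of relative order $v_h^2/m_*^2$, where $m_*$ is the lightest
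heavy mass.}
\medskip

The new operators are treated to all orders in $1/\Lambda$. The linear boundary
problems below have unique solutions for the action (\ref{W}), and hence at
every order. Beyond this expansion the proof holds whenever they stay
non-singular. It has four steps.

a) No local operator contains flavons of two tips, or a flavon together with
$h$. The scalar potential is thus a sum of independent terms. Tree-level masses
are found by solving the linear equations of the heavy fermions in a fixed
flavon background. To the stated accuracy we need only the kinetic terms of $l$
and $f^c$, the Yukawa coupling, and the unique dimension-five operator
$(hl)(hl)$.

b) At $h=0$ the field $l$ mixes with nothing, because all other fermions are
SU(2) singlets. Its kinetic matrix is the one written at the junction. This is
$G$-invariant, and by Schur's lemma it is a multiple of the identity.
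Normalizing $l$ has no effect on flavour.

c) A charged fermion line cannot enter a leg with $a\ge1$. The Yukawa matrix and
the kinetic matrix of $f^c$ therefore depend only on the junction, on leg 0 and
on its tip. This part of the action is invariant under $H_0$ in the vacuum.
Together with b), this proves the first statement in (\ref{main}).

d) For the operator $(hl)(hl)$ we set the four-momentum to zero. Lorentz
invariance then allows only bilinears of two left-handed spinors, and their
conjugates. In the legs $Z_4$ leaves only $F_a^c\partial_y^kF_a$. The terms with
$k>1$ are removed order by order by flavour-universal field redefinitions, which
change only $M_a$ and the brane couplings. Now cut each neutral leg at an
interior point, and let $F_a$, $F_a^c$ denote the fields at the cut.

Solve the outer piece at fixed $F_a$. Its action is $\frac12F_a^TR_aF_a$, where
$R_a$ is symmetric and $H_a$-invariant, whatever the tip contains. Solve the
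inner piece, which includes the junction, at fixed $F_a^c$ and $S$. Its action
is $\sum_aF_a^cF_a$, the boundary term of the first-order action, plus a
$G$-invariant quadratic form in the $F_a^c$ and $S$. The terms $F_a^cF_b^c$ and
$SS$ are odd under $Z_4$ and cannot appear. By Schur's lemma what is left is
$-\sum_a\hat g_aF_a^cS$, with numbers $\hat g_a$. These are real if $G$ contains
an antiunitary element. The argument does not depend on how the junction is
regularized, as long as $G$ is respected. The total action is
\be
W=\sum_{a=1}^n\Big[\frac12F_a^TR_aF_a+F_a^c\,(F_a-\hat g_aS)\Big]\,.
\ee
The $F_a^c$ are Lagrange multipliers that set $F_a=\hat g_aS$. This leaves
$W=\frac12S^T\big(\sum_a\hat g_a^2R_a\big)S$, which completes the proof.
\medskip

For a finite group $G$, any choice of the $H_a$ can be realized. Introduce at a
tip real scalars $\chi_s$, labelled by the cosets $s\in G/H_a$ and permuted by
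$G$, with potential
\be
V=\sum_s\chi_s^2(\chi_s-v)^2+v^2\Big(\sum_s\chi_s-v\Big)^2 .
\ee
At each absolute minimum exactly one $\chi_s$ is non-zero, so the unbroken group
is a conjugate of $H_a$. The Hessian is positive definite.

These minima keep their symmetry under any small invariant perturbation of $V$.
Indeed, the implicit function theorem gives a unique critical point near each
minimum. The stabilizer of the unperturbed minimum maps this point to a nearby
critical point, and so fixes it. We will use this argument again below.

Moreover, any $H_a$-invariant matrix $A$ is the vacuum value of the covariant
$\sum_s\chi_s\,(s\cdot A)/v$. Taking $f^c$ in the triplet conjugate to $l$, we
can thus obtain arbitrary invariant $C$ and $\mu_a$. Already for $n=1$, then,
every Majorana mixing pattern derived from residual symmetries of a finite group
with an irreducible triplet, with or without CP, is an exact tree-level
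prediction in an open region of parameter space.

\stars

We now build a model with $n=3$ that also explains the charged lepton hierarchy.
We use the real basis of $A_4$, generated by ${\rm diag}(1,-1,-1)$ and by the
cyclic permutation $T(x_1,x_2,x_3)=(x_2,x_3,x_1)$. Its four $Z_3$ subgroups are
the rotations about the vertices of a tetrahedron,
\be
t_0=(1,1,1)\,,\quad t_1=(1,-1,-1)\,,\quad t_2=(-1,1,-1)\,,\quad
t_3=(-1,-1,1)\,.
\ee
With $\omega=e^{2\pi i/3}$, the vectors $u_k=(1,\omega^k,\omega^{2k})/\sqrt3$
obey $Tu_k=\omega^ku_k$. The fields transform as in the table, where $a=1,2,3$.
\begin{center}
\begin{tabular}{|c|c|c|c|c||c|c|c|c|}
\hline
Field & $l,\,F_0,\,F_a$ & $e^c$ & $\mu^c$ & $\tau^c$ & $h$ & $\varphi_0$ &
$\varphi_a$ & $\xi_a$\\ \hline
$A_4$ & 3 & 1 & 1 & 1 & 1 & 3 & 3 & 1\\ \hline
U(1) & 0 & 6 & 4 & 2 & 0 & $-1$ & 0 & 0\\ \hline
$Z_4$ & $i$ & $-i$ & $-i$ & $-i$ & 1 & 1 & $-1$ & $-1$\\ \hline
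\end{tabular}
\end{center}
The flavon $\varphi_0$ is complex, while $\varphi_a$ and $\xi_a$ are real. CP
acts by conjugation, with no flavour rotation, so that all couplings are real.
The potentials at the tips are
\be
\begin{split}
V_0&=b_1(\varphi_0^\dagger\varphi_0-v_0^2)^2
+b_2\sum_i\big(|\varphi_{0i}|^2-\tfrac13\varphi_0^\dagger\varphi_0\big)^2
+b_3|\varphi_0^T\varphi_0|^2+\dots\,,\\
V_a&=c_1(\varphi_a^2-3v_a^2)^2
+c_2\sum_i\big(\varphi_{ai}^2-\tfrac13\varphi_a^2\big)^2
+c_3(\xi_a^2-v_a'^2)^2+\dots\,,
\end{split}
\ee
where the dots stand for all other invariants, of any dimension. Take the $b_i$
and $c_i$ positive, and omit the dots for the moment. The minima of $V_0$ have
three components of equal modulus whose squares add up to zero. Those of $V_a$
have $\varphi_{ai}=\pm v_a$. Up to symmetry transformations,
\be
\langle\varphi_0\rangle=v_0\,u_1\,,\qquad
\langle\varphi_a\rangle=\pm v_a\,t_{k(a)}\,,\qquad
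\langle\xi_a\rangle=\pm v_a'\,,
\label{vev}
\ee
where each $k(a)$ is one of $0,1,2,3$.

The expressions that are squared in $V_0$ impose five independent conditions on
six real fields. Those in $V_a$ impose four conditions on four fields. The
minima are therefore non-degenerate, apart from the U(1) phase.\footnote{To
avoid a Goldstone boson, U(1) can be replaced by its $Z_{12}$ subgroup. The
alignment and the orders of the masses are unchanged.} Tip 0 preserves $T$
combined with a U(1) rotation. Tip $a$ preserves CP and the $Z_3$ about
$t_{k(a)}$. By the argument given above these symmetries persist when the dots
are restored, in an open region of all the couplings. They fix the directions in
(\ref{vev}), which are thus exact.

Consider the charged leptons. The row $C_f$ that couples to the field $f^c$ of
charge $q_f$ obeys $C_f(T\varphi_0)=TC_f(\varphi_0)$ and
$C_f(e^{i\alpha}\varphi_0)=e^{iq_f\alpha}C_f(\varphi_0)$. Since
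$T\langle\varphi_0\rangle=\omega\langle\varphi_0\rangle$, we find
$TC_f=\omega^{q_f}C_f$. By step c) the rows of the complete Yukawa matrix obey
the same equation. The kinetic matrix of $f^c$ is diagonal, since the three
$q_f$ differ modulo 3. The left-handed mass eigenstates are therefore exactly
\be
l_e=u_0^Tl\,,\qquad l_\mu=u_1^Tl\,,\qquad l_\tau=u_2^Tl\,.
\label{lf}
\ee
The row $C_f$ starts at degree $q_f$ in $\varphi_0$. Writing
$\varphi_0=(x_1,x_2,x_3)$, non-vanishing covariants of these degrees are
\be
C_\tau\sim(x_2x_3,\,x_3x_1,\,x_1x_2)\,,\quad
C_\mu\sim x_1x_2x_3\,(x_1,x_2,x_3)\,,\quad
C_e\sim x_1x_2x_3\,(x_1^3,x_2^3,x_3^3)\,.
\ee
Hence $m_e:m_\mu:m_\tau\sim\lambda^4:\lambda^2:1$, as in \cite{fer}. Powers of
a $Z_3$-preserving flavon were used for this purpose in \cite{lin}.

In the neutrino sector, a symmetric matrix invariant under CP and under the
$Z_3$ about $t_k$ is a real combination of $\mathbf 1$ and $t_kt_k^T$. By
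(\ref{main}), to all orders,
\be
m_\nu=\alpha\,\mathbf 1+\sum_{a=1}^3\beta_a\,t_{k(a)}t_{k(a)}^T\,,
\qquad\alpha,\beta_a\ \mbox{real}\,.
\label{mnu}
\ee
The operators $\xi_a(F_aF_a)$ and $(\varphi_aF_aF_a)$ generate these
coefficients independently. In every vacuum (\ref{vev}), {\em $m_\nu$ is real
and its three diagonal entries are equal.} The four matrices $t_kt_k^T$ are
linearly independent and add up to $4\cdot\mathbf 1$. So for the 24 choices out
of 64 in which the three $k(a)$ are distinct, (\ref{mnu}) is the general matrix
of this kind. We choose one of these vacua.

Let $o_i$ be the real orthonormal eigenvectors of $m_\nu$, and $m_i$ the
eigenvalues, taken with their signs. From (\ref{lf}), $U_{ei}=u_0^To_i$ is real
and $U_{\mu i}=u_1^To_i=U_{\tau i}^*$. The equality $|U_{\mu3}|=|U_{\tau3}|$
fixes $\theta_{23}$. The equality $|U_{\mu1}|=|U_{\tau1}|$ then gives
$\sin2\theta_{12}\sin\theta_{13}\cos\delta=0$. Thus
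\be
\theta_{23}=\frac{\pi}{4}\,,\qquad\delta=\pm\frac{\pi}{2}\,,
\label{max}
\ee
and the Majorana phases are just the signs of the $m_i$. The two signs of
$\delta$ belong to CP-conjugate vacua.

The last step is well known \cite{hs,real}. Textures with equal diagonal
entries, and real $A_4$ textures leading to (\ref{max}), have also been studied
before \cite{ma}. What is new is that (\ref{mnu}) and (\ref{max}) hold for the
most general action. Notice that (\ref{max}) uses only the reality of $m_\nu$.
It is equally exact on an interval, $n=1$, with any set of real CP-even flavons
at tip 1, whatever their alignment.

\stars

Loops do correct these results. Their counterterms are local, and so are among
the operators already included in (\ref{main}). The deviations are therefore
finite. Let us compute how the action (\ref{W}) regenerates a kinetic term
like (\ref{kin}).

Consider one leg, with $M\ge0$, and one real eigenvalue $\mu$ of its tip mass.
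For a mode of four-dimensional mass $m$, the profiles $A(y)$ of $F$ and $B(y)$
of $F^c$ obey
\be
A'+MA=mB\,,\qquad -B'+MB=mA\,,\qquad B(L)=-\mu A(L)\,.
\ee
Put $\kappa^2=M^2-m^2$, $s=\sinh\kappa L$ and
$D_\pm=\kappa\cosh\kappa L\pm Ms$. The response at the junction is
\be
-\frac{B(0)}{A(0)}=\frac{\mu D_--ms}{D_++m\mu s}\,,
\label{resp}
\ee
which reduces to $\mu e^{-2ML}$ at $m=0$, in agreement with (\ref{LO}). Its part
odd in $m$ is $-m\,\mathcal G$. At Euclidean momentum $p^2=-m^2$, the function
$\mathcal G(p)$ takes the place of $1/p^2$ in the propagator of $F^c(0)$. The
loop of $F^c$ and $h$ then changes the kinetic term of $l$ by
\be
\Delta Z=\frac{g^2}{32\pi^2}\int dp^2\,\mathcal G(p)\,.
\ee
The value of $\mathcal G$ at $\mu=0$, namely $s/D_+$, is flavour universal.
Using $D_+D_-=\kappa^2+p^2s^2$, the remainder is
\be
\mathcal G-\frac{s}{D_+}=\frac{\mu^2\kappa^2s}{D_+(D_+^2+p^2\mu^2s^2)}
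\le\frac{\mu^2s}{\kappa\cosh^3\kappa L}\,.
\ee
With $dp^2=2\kappa\,d\kappa$, the flavour-dependent part of $\Delta Z$ obeys
\be
0\le\Delta Z_\nu\le\frac{g^2\mu^2}{32\pi^2L\cosh^2ML}
\le\frac{|\mu|\,|m^{(a)}|}{8\pi^2v_h^2L}\,,
\label{bound}
\ee
where $m^{(a)}=v_h^2g^2e^{-2ML}\mu$ is the corresponding eigenvalue of this
leg's contribution to $m_\nu$.

On leg 0, eliminating $f^c$ replaces $\mu$ by $|C_f|^2/m$ in (\ref{resp}), and
we get
\be
g_0^2\Big(\mathcal G-\frac{s}{D_+}\Big)
=\frac{g_0^2\,|C_f|^2\,\kappa^2}{p^2\,D_+\,(D_++|C_f|^2s)}\,.
\ee
At small $p$ this tends to $y_f^2/p^2$, where $y_f$ is the physical Yukawa
coupling. At large $p$ it falls like $e^{-2pL_0}$. It is just the Standard Model
logarithm, cut off near $1/L_0$. At leading logarithm, including the vertex
diagram \cite{rge}, the $\tau$ row and column of $m_\nu$ are rescaled by
$1+\epsilon$, with
\be
\epsilon=\frac{3y_\tau^2}{32\pi^2}\,\ln\frac{1}{v_hL_0}\,.
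\ee

Take for example $1/L_a\approx10^{12}$ GeV, $\Lambda L_a\approx30$,
$M_aL_a\approx1$, $g_a^2\approx1/\Lambda$, $\mu\approx\lambda$ and
$C_\tau\approx\lambda^2\sqrt\Lambda$. Then (\ref{LO}) gives $m_\tau$ and the
neutrino masses their observed orders of magnitude, while
$\Delta Z_\nu<10^{-5}$ and $\epsilon\approx2\times10^{-5}$. For the spectra
found below, the resulting shift of $\theta_{23}$ is of the same order as these
two numbers. It should be compared with $\lambda^2\approx5\times10^{-2}$.

I have not computed the finite vertex corrections, the loops with
higher-dimensional vertices, or the Casimir energy that links different tips. To
violate (\ref{main}) they too need a fermion that travels to a tip and back, and
by power counting they are no larger. The figure $10^{-5}$ for the total shift
is thus an estimate, unlike (\ref{main}) and (\ref{bound}).

\stars

We turn to the spectrum. In the basis (\ref{lf}), the entries of $m_\nu$ include
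$m_{\mu\mu}=u_2^Tm_\nu u_2$ and $m_{e\tau}=u_0^Tm_\nu u_1$. Direct substitution
gives
\be
m_{\mu\mu}+2m_{e\tau}=(m_\nu)_{11}+\omega\,(m_\nu)_{22}+\omega^2(m_\nu)_{33}=0\,.
\ee
Hence $|m_{\mu\mu}|=2|m_{e\tau}|$. This is the only further constraint. A
rotation of $m_\nu$ about $u_0$ changes no observable and can give
$m_{\mu\mu}/m_{e\tau}$ any phase. So a real matrix with
$|m_{\mu\mu}|=2|m_{e\tau}|$ can always be rotated into one with equal diagonal
entries.

Let $w_i=|U_{ei}|^2$, so that $m_{ee}=\sum_iw_im_i$. Since $m_\nu$ is real,
\be
\begin{gathered}
\sum_im_i=m_{ee}+2m_{\mu\tau}\,,\qquad
\sum_iw_im_i^2=m_{ee}^2+2|m_{e\tau}|^2\,,\\
\sum_im_i^2=m_{ee}^2+4|m_{e\tau}|^2+2|m_{\mu\mu}|^2+2m_{\mu\tau}^2\,.
\end{gathered}
\ee
The constraint becomes
\be
2\sum_im_i^2-\Big(\sum_im_i-m_{ee}\Big)^2+10\,m_{ee}^2=12\sum_iw_im_i^2\,.
\ee
It is unchanged by a common shift of the $m_i$, since such a shift affects
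neither $m_{\mu\mu}$ nor $m_{e\tau}$. Shifting by $-m_2$ we obtain a relation
among measurable quantities,
\be
\frac{m_1-m_2}{m_3-m_2}=\rho\,,\qquad
(1-w_1)(1-9w_1)\,\rho^2+2(9w_1w_3-w_2)\,\rho+(1-w_3)(1-9w_3)=0\,.
\label{rule}
\ee
For tri-bimaximal mixing one root is $\rho=-1$, the relation among eigenvalues
found in \cite{af}. The central values in (\ref{data}) give
$w_i=(0.6805,\,0.2971,\,0.0224)$, and so $\rho=-0.795$ or $\rho=0.600$.

Inserting $m_1=m_2+\rho\,(m_3-m_2)$ into the mass-squared differences, we find
\be
(m_3-m_2)^2=\frac{\Delta m^2_{32}+\Delta m^2_{21}/\rho}{1-\rho}\,,\qquad
m_3+m_2=\frac{\Delta m^2_{32}}{m_3-m_2}\,.
\ee
For both roots the first expression is negative if the ordering is inverted. The
ordering is therefore normal, and each root fixes all three masses.

A see-saw version needs only one change. Add at the junction a triplet $\nu^c$,
coupled to $hl$, and give the $Z_4$ charge $-i$ to $\nu^c$ and to $F_{1,2,3}$.
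Step d) now applies with $S=\nu^c$. The Majorana mass of $\nu^c$ has exactly the
form (\ref{mnu}), and its Dirac mass is a multiple of the identity. So
(\ref{max}) is unchanged, and (\ref{rule}) holds with $1/m_i$ in place of $m_i$:
\be
1=(1-\rho)\,\frac{m_1}{m_2}+\rho\,\frac{m_1}{m_3}\,.
\ee
For normal ordering the two ratios are smaller than one in modulus, which
excludes $\rho=0.600$. The other root gives a solution for each sign of
$m_1/m_3$. This version also has inverted solutions, with $|m_3|\approx15$ and
24 meV. It is subject to the usual see-saw threshold corrections, which are not
included in the estimate above. The normal spectra of both versions are, in meV:
\begin{center}
\begin{tabular}{|l|r||r|r|r|r|r|}
\hline
 & $\rho$ & $m_1$ & $m_2$ & $m_3$ & $\sum|m_i|$ & $|m_{ee}|$\\ \hline
direct  & $-0.795$ & $-13.1$ & $15.7$  & $51.8$  & $81$  & $3.1$\\
direct  & $0.600$  & $23.2$  & $-24.8$ & $55.3$  & $103$ & $9.7$\\ \hline
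see-saw & $-0.795$ & $5.1$   & $10.0$  & $-50.4$ & $66$  & $5.4$\\
see-saw & $-0.795$ & $6.8$   & $11.0$  & $50.6$  & $68$  & $9.0$\\ \hline
\end{tabular}
\end{center}
Cosmological limits on $\sum|m_i|$ are close to 60 meV in $\Lambda$CDM, where
they press on the oscillation minimum itself. They relax to about 80--170 meV,
depending on the data set, if dark energy evolves \cite{desi}. Within
$\Lambda$CDM the direct solutions are disfavoured and the see-saw ones are
marginal. The $n=1$ version of (\ref{max}) places no constraint on the masses.

The four parameters in (\ref{mnu}) are fitted to $\theta_{12}$, $\theta_{13}$
and the two mass splittings, which the model does not explain. Quarks, the
electroweak hierarchy and the stabilization of the legs are not addressed. The
other five neutrino parameters are predicted, up to the discrete choices listed
above. All four requirements of \cite{fer} are met with a realistic
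$\theta_{13}$, and the tree-level corrections, there of order $\lambda^2$, now
vanish at every order. A measured departure from (\ref{max}) or (\ref{rule})
could not be blamed on unknown operators, and would rule the model out.

\end{document}
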